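# Can the inclinations of LAGEOS and LARES 2 be measured well enough to test frame-dragging?

Claude

*Autonomous unpublished manuscript*

## Abstract

In the LAGEOS–LARES 2 test of the Lense–Thirring effect, an error of 0.02 milliarcseconds in the sum of the inclinations mimics 0.2% of the signal. A recent analysis inferred a systematic error of about 110% from the inclinations alone, whereas the experimenters report a total uncertainty of about 0.2%. Here it is proven that, for nearly circular orbits, the usual systematic errors of laser ranging set no floor on the accuracy of the inclination $I$. An estimator is constructed which rejects *every* range error that is a function of the station and of the satellite's Earth-fixed position, or is odd in the range rate. These errors may be unknown and different for the two satellites. The estimator has the least variance compatible with its rejection property, for any tracking network. For stations spread uniformly over the globe, it retains exactly the fraction $(1-|\cos I|)/(1+|\cos I|)$ of the information on $I$. The inclinations then contribute 0.054% to the error of the test, given $10^5$ independent ranges per satellite with 1 cm noise. An orbit-only fit can instead be biased by 0.60% per millimetre of such errors, however many data are used. As far as the inclinations are concerned, two polar satellites would do better by only a factor of 1.34. Force-model errors are not reassessed.

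## 1. Introduction

General relativity predicts that the angular momentum $J$ of the Earth drags the node $\Omega$ of a satellite's orbit. This Lense–Thirring (LT) effect [1] competes with the much larger precession due to the oblateness $J_2$. Together they give $\dot\Omega=\lambda L-K\cos I$, with

$$
L:=\frac{2GJ}{c^2a^3(1-e^2)^{3/2}},\qquad K:=\frac{3nJ_2R^2}{2a^2(1-e^2)^2}. \tag{1}
$$

Here $a$, $e$, $I$ and $n=\sqrt{\mu/a^3}$ are the semimajor axis, eccentricity, inclination and mean motion, while $R$ and $\mu$ are the Earth's radius and gravitational parameter. The parameter $\lambda$ equals 1 in general relativity.

Van Patten and Everitt [2] proposed to remove the classical term with two counter-orbiting polar satellites. Ciufolini [3] proposed two laser-ranged satellites with supplementary inclinations, a scheme now realized by LAGEOS (A) and LARES 2 (B); see Table 1. The numerical values used below are $a=12\,268$ km, $K=6.436$ rad yr$^{-1}$, $L=30.68$ milliarcseconds (mas) per year, $K/L=4.33\times10^7$ and $c_I:=|\cos I|=0.3394$.

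**Table 1.** Mean orbital elements, from [4].

| | $a$ (km) | $e$ | $I$ (°) |
|---|---|---|---|
| LAGEOS | 12 270.021 | 0.00403 | 109.8469 |
| LARES 2 | 12 266.136 | 0.00027 | 70.1615 |

The accuracy of this experiment is disputed [5, 6, 7]. Iorio [7] obtained $\mathcal R^{J_2}\simeq59\,162$ for the ratio of the summed classical to the summed relativistic node rates. He inferred errors above 100% from each of $G$, $a$ and $I$, and suggested that a polar pair, POLARES, might be preferable (see also [8]). Ciufolini *et al.* have since published a measurement with a stated uncertainty of about 0.2% [9].

The substantial difficulty concerns the inclinations. Denote the error in a quantity $X$ by $\varepsilon_X$. Errors in the time-averaged inclinations produce

$$
\varepsilon_\lambda=-\frac{K\sin I}{2L}\left(\varepsilon_I^{\rm A}+\varepsilon_I^{\rm B}\right)\simeq-0.099\,\frac{\varepsilon_I^{\rm A}+\varepsilon_I^{\rm B}}{1\ \text{mas}}. \tag{2}
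$$

This well-known coupling [10, 11] is present even for perfectly supplementary orbits. The uncertainty adopted in [6], as quoted in [7], is 0.01 mas. Iorio [7] regards it as merely statistical, and argues for a systematic floor of 0.5–2 mas. Averaging cannot settle the matter, because laser ranges carry persistent errors at the millimetre level or above, which depend on both the station and the target [12, 13].

The aim here is to show that such errors can be eliminated without knowing their size or form, and to find the exact statistical price. The comparison of northbound and southbound passes is borrowed from crossover analysis in satellite altimetry (see [14]). Projecting out an unknown nuisance function is standard in statistics [15]. To the author's knowledge, the resulting inclination estimator, its optimality and the closed formulas of Section 4 are new.

Section 2 isolates the inclination from the other parameters examined in [7]. Section 3 constructs the estimator. Section 4 evaluates it for LAGEOS–LARES 2 and for POLARES. Section 5 describes the errors that are not covered, and Section 6 concludes.

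## 2. The consequences of the motion of the Earth's axis and of the scaling parameters

This preparatory section uses known tools: elements referred to the moving equator [16], Guinot's non-rotating origin [17], and a $J_2$-free combination of nodes [18]. The error propagation of [5] was already contested in [6].

### 2.1. The impact of the precession of the axis

Let $\hat{\boldsymbol k}(t)$ be the Earth's axis, $\hat{\boldsymbol h}$ the orbit normal and $\hat{\boldsymbol l}$ the direction of the ascending node. In vector form, the averaged equations used in [7] read

$$
\frac{d\hat{\boldsymbol h}}{dt}=\left(\lambda L-K\,\hat{\boldsymbol k}\cdot\hat{\boldsymbol h}\right)\hat{\boldsymbol k}\times\hat{\boldsymbol h}+\boldsymbol\tau . \tag{3}
$$

The added term $\boldsymbol\tau$ collects all other perturbations, including those of order $J_2^2$.

Refer $I$ and $\Omega$ to a triad with pole $\hat{\boldsymbol k}(t)$ and angular velocity $\hat{\boldsymbol k}\times\dot{\hat{\boldsymbol k}}$. The derivative of $\hat{\boldsymbol h}$ in this triad is Equation (3) minus $(\hat{\boldsymbol k}\times\dot{\hat{\boldsymbol k}})\times\hat{\boldsymbol h}$, and its component along $\hat{\boldsymbol l}$ is $\dot\Omega\sin I$. Since $\hat{\boldsymbol k}\times\hat{\boldsymbol h}=\sin I\,\hat{\boldsymbol l}$ and $\hat{\boldsymbol k}\cdot\hat{\boldsymbol l}=0$,

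$$
\dot\Omega=\lambda L-K\cos I+P,\qquad P:=\frac{\boldsymbol\tau\cdot\hat{\boldsymbol l}-\cos I\,\dot{\hat{\boldsymbol k}}\cdot\hat{\boldsymbol l}}{\sin I}. \tag{4}
$$

This holds for *any* motion of the axis. The tilt accumulated since J2000.0 does not appear. Moreover, a constant rotation of the celestial frame leaves every term unchanged. Hence the frame bias, from which the floor of 0.5–2 mas was inferred in [7], does not affect the relevant angle $I$.

The large ratio found in [7] comes from using the fixed J2000.0 equator. For $\hat{\boldsymbol k}\simeq\{\theta,0,1\}$, the classical rate in those coordinates is

$$
-K\cos I+K\theta\,\frac{\cos2I}{\sin I}\sin\Omega+O(\theta^2). \tag{5}
$$

Take $\theta=-2.092\times10^{-3}$ and the nodes $49.55^\circ$ and $76.15^\circ$, as in [7]. The two terms contribute $-4.9\times10^3$ and $6.41\times10^4$ to $\mathcal R^{J_2}$, which reproduces $5.92\times10^4$. The dominant term oscillates with the nodes and is absent from Equation (4).

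### 2.2. The impact of the physical parameters and of the orbital size and shape

Let an overbar denote the average over the data span. Eliminating $a$ in favour of $n$, Equation (4) gives

$$
\Theta:=\overline{\dot\Omega-P}=\lambda L-\mathcal CQ,\qquad 
\mathcal C:=\frac{3J_2R^2}{2\mu^{2/3}},\qquad 
Q:=\overline{\frac{n^{7/3}\cos I}{(1-e^2)^2}} . \tag{6}
$$

The time-variable part of $J_2$ is assigned to $\boldsymbol\tau$. With tildes marking measured or adopted values, define

$$
\tilde\lambda:=\frac{\tilde\Theta_{\rm A}+\kappa\tilde\Theta_{\rm B}}{\tilde L_{\rm A}+\kappa\tilde L_{\rm B}},\qquad 
\kappa:=-\frac{\tilde Q_{\rm A}}{\tilde Q_{\rm B}}\simeq0.9993 . \tag{7}
$$

Substituting $\tilde X=X+\varepsilon_X$ and using $\tilde Q_{\rm A}+\kappa\tilde Q_{\rm B}=0$ yields the identity

$$
\varepsilon_\lambda=\frac{\mathcal C(\varepsilon_Q^{\rm A}+\kappa\varepsilon_Q^{\rm B})+(\varepsilon_\Theta^{\rm A}+\kappa\varepsilon_\Theta^{\rm B})-\lambda(\varepsilon_L^{\rm A}+\kappa\varepsilon_L^{\rm B})}{\tilde L_{\rm A}+\kappa\tilde L_{\rm B}} . \tag{8}
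$$

To first order in the errors, and for small $e$,

$$
\mathcal C\varepsilon_Q=K\cos I\left(\frac{7\varepsilon_n}{3n}+4e\,\varepsilon_e\right)-K\sin I\,\varepsilon_I . \tag{9}
$$

Four consequences follow.

1. The error in $\mathcal C$ does not occur in Equation (8). This removes the static $J_2$ and $\mu$ from the leading classical term.
2. The relative errors in $G$ and $J$ enter through $\varepsilon_L/L$, without being multiplied by $\mathcal R^{J_2}$.
3. The mean motion is obtained by timing revolutions. Along-track errors of 10 cm at both ends of a 3 yr span give $|\varepsilon_n|/n\le3.7\times10^{-13}$, hence at most $1.3\times10^{-5}$ in $\lambda$.
4. Errors $a|\varepsilon_e|=1$ cm give about $10^{-4}$ in $\lambda$. The value $\varepsilon_e=10^{-5}$ used in [5, 7] would correspond to a radial error of 120 m.

The last term of Equation (9) remains, and gives Equation (2).

## 3. The impact of the tracking errors on the inclination

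### 3.1. The symmetries of the range residuals

Consider one satellite during one arc, with a circular reference orbit. Let $u$ be its argument of latitude and $\phi$ its geocentric latitude, so that $\sin\phi=\sin I\sin u$. Let $\hat{\boldsymbol r},\hat{\boldsymbol E},\hat{\boldsymbol N}$ point up, east and north at the satellite. The along-track direction and the orbit normal are

$$
\hat{\boldsymbol t}=\frac{\cos I\,\hat{\boldsymbol E}+\sin I\cos u\,\hat{\boldsymbol N}}{\cos\phi},\qquad
\hat{\boldsymbol h}=\frac{\cos I\,\hat{\boldsymbol N}-\sin I\cos u\,\hat{\boldsymbol E}}{\cos\phi}. \tag{10}
$$

Put $\xi:=e\cos\omega$ and $\eta:=e\sin\omega$, where $\omega$ is the argument of perigee. Small offsets of the true orbit from the reference one displace the satellite by

$$
\begin{aligned}
\delta\boldsymbol r={}&\left[\delta a-a(\delta\xi\cos u+\delta\eta\sin u)\right]\hat{\boldsymbol r}
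+a\left[\delta u+2(\delta\xi\sin u-\delta\eta\cos u)\right]\hat{\boldsymbol t}\\
&+a\cos\phi\,\delta\Omega\,\hat{\boldsymbol E}+a\sin u\,\delta I\,\hat{\boldsymbol h}.
\end{aligned} \tag{11}
$$

A station at geocentric latitude $\psi$ sees the satellite at range $\rho$, along the unit vector $\hat{\boldsymbol\nu}$. Its range residual is

$$
y=\hat{\boldsymbol\nu}\cdot\delta\boldsymbol r+b+\text{noise}. \tag{12}
$$

Here $b$ is the systematic error. The noise has zero mean and variance $\sigma^2$, and is uncorrelated between ranges.

Let $\Delta$ be the longitude of the satellite minus that of the station. The quantities $\rho$, $\nu_r$ and $\nu_N$ are even in $\Delta$, whereas $\nu_E=R\cos\psi\sin\Delta/\rho$ is odd. Label each observation by

$$
z:=(\text{station},\phi,|\Delta|),\qquad d:=\operatorname{sgn}\cos u,\qquad s:=\operatorname{sgn}\Delta . \tag{13}
$$

Thus $d$ distinguishes northbound from southbound motion, and $s$ distinguishes east from west. At fixed $z$, every function of the observation is a unique combination of the four sign patterns $1$, $d$, $s$ and $ds$. Table 2 follows from Equations (10)–(12).

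**Table 2.** Derivatives of the range with respect to the orbital elements.

| Derivative | Patterns present |
|---|---|
| $g_a=\nu_r$ | $1$ |
| $g_\Omega=a\cos\phi\,\nu_E$ | $s$ |
| $g_u=a(\cos I\,\nu_E+\sin I\cos u\,\nu_N)/\cos\phi$ | $s,\ d$ |
| $g_\xi=-a\cos u\,\nu_r+2\sin u\,g_u$ | $s,\ d$ |
| $g_\eta=-a\sin u\,\nu_r-2\cos u\,g_u$ | $1,\ ds$ |
| $g_I=a\sin u\,(\cos I\,\nu_N-\sin I\cos u\,\nu_E)/\cos\phi$ | $1,\ ds$ |

The coefficient of the last pattern is the double difference

$$
D[y](z):=\frac14\sum_{d,s=\pm1}d\,s\;y(z,d,s). \tag{14}
$$

It vanishes for $g_a,g_\Omega,g_u,g_\xi$, while

$$
D[g_I]=-\chi\sin\phi,\qquad D[g_\eta]=-2\chi\cos I,\qquad 
\chi:=\frac{a\,|\cos u|\,|\nu_E|}{\cos\phi}. \tag{15}
$$

Therefore, apart from noise,

$$
D[y]=-\chi\left(\delta I\sin\phi+2\,\delta\eta\cos I\right)+D[b]. \tag{16}
$$

Whenever $D[b]=0$, the inclination offset is the *slope* of $-D[y]/\chi$ against $\sin\phi$.

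### 3.2. The errors which can be rejected

Let $\mathcal B$ be the space of square-integrable errors with $D[b]=0$, that is, those made of the patterns $1$, $d$ and $s$. It contains all sums of the following.

1. **Any function of the station and of the satellite's Earth-fixed position.** Such a function does not depend on $d$. Examples are errors in station coordinates and in the origin, scale and orientation of the terrestrial frame. Range biases, station-dependent centre-of-mass offsets, and refraction errors with any dependence on elevation and azimuth are also of this kind.
2. **Any error symmetric about the station's meridian.** Such an error does not depend on $s$.
3. **Any function of the station, $\rho$ and $\dot\rho$ which is odd in $\dot\rho$.** A clock offset is an example. With $\omega_\oplus$ the Earth's rotation rate, $\dot\rho=\dot u\,g_u+(\dot\Omega-\omega_\oplus)g_\Omega$. By Table 2, this changes sign under $(d,s)\to(-d,-s)$, whereas the pattern $ds$ does not.

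The errors of the two satellites need not be related in any way. The fourth pattern cannot be added to $\mathcal B$, because $g_I$ itself would then be an admissible error.

### 3.3. The optimal estimator

Let $f_{d,s}(z)$ be the probability density of the observation geometry, with respect to a measure $\mathrm dz$ that includes the sum over stations. It is arbitrary, so it may account for horizon masks and unequal station yields. Write $\langle X\rangle:=\int\sum_{d,s}Xf_{d,s}\,\mathrm dz$.

A weight function $W$ estimates $\delta I$ by $\langle Wy\rangle$. With $N$ ranges, its noise variance is $\sigma^2\langle W^2\rangle/N$. Call $W$ *protected* if it returns $\delta I$ for all values of the six orbital offsets and for all $b\in\mathcal B$. Define

$$
H:=\frac{16}{\sum_{d,s}1/f_{d,s}},\qquad 
\zeta:=\frac{\int H\chi^2\sin\phi\,\mathrm dz}{\int H\chi^2\,\mathrm dz},\qquad 
\mathcal F:=\int H\chi^2(\sin\phi-\zeta)^2\,\mathrm dz, \tag{17}
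$$

with $H=0$ wherever one of the four densities vanishes.

The main result is the following. *If $H\chi^2>0$ on a set of positive measure, then $\mathcal F>0$, and*

$$
W_*=-\frac{d\,s\,H\chi\,(\sin\phi-\zeta)}{4f_{d,s}\,\mathcal F} \tag{18}
$$

*is protected. Its variance is*

$$
\sigma_I^2=\frac{\sigma^2}{N\mathcal F}. \tag{19}
$$

*For $\cos I\ne0$, no protected weight has a smaller variance.*

The hypothesis is mild. It is met by a single non-polar station which observes both directions of motion in two mirror-image patches of its sky.

For the proof, note first that $\sin\phi$ cannot be constant on a set of positive measure, so $\mathcal F>0$. Next, take for $b$ an arbitrary bounded function of $z$ multiplied by $1$, $d$ or $s$. The condition $\langle Wb\rangle=0$ forces the four numbers $Wf_{d,s}$ to be orthogonal to these three patterns for almost every $z$. Hence

$$
Wf_{d,s}=\tfrac14\,d\,s\,v(z) \tag{20}
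$$

for some function $v$, which must vanish where $H=0$. Conversely, Equation (20) implies

$$
\langle Wy\rangle=\int v\,D[y]\,\mathrm dz,\qquad 
\langle W^2\rangle=\int_{H>0}\frac{v^2}{H}\,\mathrm dz, \tag{21}
$$

so such a weight rejects all of $\mathcal B$. By Equation (16), it is protected if and only if

$$
\cos I\int v\chi\,\mathrm dz=0,\qquad -\int v\chi\sin\phi\,\mathrm dz=1 . \tag{22}
$$

The choice $v=-H\chi(\sin\phi-\zeta)/\mathcal F$ meets both conditions, by the definitions of $\zeta$ and $\mathcal F$. It gives Equation (18), with $\langle W_*^2\rangle=1/\mathcal F$. Finally, if $\cos I\neq0$, Equation (22) and the Cauchy–Schwarz inequality show that every protected weight obeys

$$
1=\left[\int v\chi(\sin\phi-\zeta)\,\mathrm dz\right]^2\le\langle W^2\rangle\,\mathcal F . \tag{23}
$$

This completes the proof.

### 3.4. The case of a finite set of data

Real observations do not come in exact quartets, and the orbital offsets change from arc to arc. The result can nevertheless be implemented by least squares.

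Take $M$ arcs of equal length, each with $N/M$ ranges and its own offset $\delta I_m$. Choose any finite list of nuisance functions $p_\alpha$ which, within each arc, belong to $\mathcal B+\mathbb Rg_\eta$. The list includes the other five orbital derivatives of every arc. It may also include, for each station, polynomials of any degree in the direction of the line of sight. These may be shared among arcs or not.

Let $\boldsymbol w$ be the shortest vector such that

$$
\sum_{j\in\text{arc }m}w_j\,g_I(j)=\frac1M\quad\text{for all }m,\qquad 
\sum_jw_j\,p_\alpha(j)=0\quad\text{for all }\alpha. \tag{24}
$$

Then $\sum_jw_jy_j$ is the least-squares estimate of the mean of the $\delta I_m$, and its variance is $\sigma^2|\boldsymbol w|^2$. Every error spanned by the list cancels exactly, whatever the sampling. A remainder of root-mean-square (rms) size $r$ causes a bias of at most $\sqrt N\,|\boldsymbol w|\,r$, by the Cauchy–Schwarz inequality.

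Lengthening such a list can, in general, make the variance diverge. Here it cannot. *Suppose that the $p_\alpha$ are linearly independent in mean square. Suppose also that, in each arc, the sample averages of products of the functions in Equation (24) tend to their averages under $f$. Then, for every list,*

$$
\lim_{N\to\infty}N|\boldsymbol w|^2\le\frac1{\mathcal F}. \tag{25}
$$

To see this, write Equation (24) as $X^{\sf T}\boldsymbol w=\boldsymbol\beta$. Then $N|\boldsymbol w|^2=\boldsymbol\beta^{\sf T}(X^{\sf T}X/N)^{-1}\boldsymbol\beta$, and $X^{\sf T}X/N$ tends to the Gram matrix $\Gamma$ of the column functions.

The matrix $\Gamma$ is invertible. Indeed, applying $W_*$ in arc $m$ to a vanishing combination of the columns shows that the coefficient of $g_I$ in that arc is zero. The other coefficients then vanish by independence.

The limit in Equation (25) is therefore $\boldsymbol\beta^{\sf T}\Gamma^{-1}\boldsymbol\beta$, which is the least mean square of a weight function obeying the limiting constraints. The function equal to $W_*$ in every arc obeys them and has mean square $1/\mathcal F$. This proves the bound.

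The limiting bias is thus at most $r/\sqrt{\mathcal F}$. It tends to zero for every error in $\mathcal B$ as the list is extended to a complete basis, while the variance bound stays the same. Errors in $\mathcal B$ consequently set *no floor* on the accuracy of $I$.

An along-track drift within an arc may be added to the list if the epoch in the arc is distributed independently of the geometry, since $W_*$ then rejects $t\,g_u$ as well. The exact cancellation also holds for eccentric, perturbed orbits when their true derivatives are used in Equation (24). The circular approximation is needed only for the variance bound.

## 4. Revisiting the comparison between LAGEOS–LARES 2 and POLARES

### 4.1. A uniform tracking network

Closed formulas follow if the stations are uniformly distributed on a sphere and observe uniformly in time above a minimum elevation $E_0$. The angle $u$ and the Earth-fixed longitude of the node are taken to be independent and uniform. By axial symmetry, only the distribution of the station latitudes actually matters.

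For a given satellite position, the observing station is uniform on a spherical cap of fixed size. Hence $u$ remains uniform among the observations. At fixed $u$, the components of $\hat{\boldsymbol\nu}$ along the vertical and along any two orthogonal horizontal directions have vanishing mean products. Each horizontal component has mean square $q=(1-\langle\nu_r^2\rangle)/2$.

On the cap, $\rho^2$ is uniform between $\rho_0^2$ and $\rho_1^2$, where $\rho_0=a-R$ and $\rho_1=\sqrt{a^2-R^2\cos^2E_0}-R\sin E_0$. Since $\nu_r=(\rho^2+a^2-R^2)/(2a\rho)$,

$$
q=\frac12-\frac1{8a^2}\left[\frac{\rho_0^2+\rho_1^2}{2}+2(a^2-R^2)+\frac{(a^2-R^2)^2}{\rho_1^2-\rho_0^2}\ln\frac{\rho_1^2}{\rho_0^2}\right]. \tag{26}
$$

For $E_0=20^\circ$, one has $\rho_0=5890$ km, $\rho_1=8523$ km and $q=0.0779$.

Let $g_0:=a\sin u\cos I\,\nu_N/\cos\phi$ be the part of $g_I$ with pattern $1$. The elementary average $\langle(1-\sin^2I\sin^2u)^{-1}\rangle=1/c_I$ gives $\langle\sin^2u/\cos^2\phi\rangle=1/[c_I(1+c_I)]$. Therefore

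$$
\langle g_I^2\rangle=\frac{a^2q}{2},\qquad \langle g_0^2\rangle=a^2q\,\frac{c_I}{1+c_I}. \tag{27}
$$

### 4.2. The bias of an orbit-only fit

Consider first a fit which solves only for the six orbital offsets. The derivative $g_I=a\sin u\,\hat{\boldsymbol\nu}\cdot\hat{\boldsymbol h}$ is orthogonal to all radial and along-track terms. It is also orthogonal to the cross-track part of $g_\Omega$, because $\langle\sin u\cos u\rangle=0$. Thus the bias is $\varepsilon_I=\langle g_Ib\rangle/\langle g_I^2\rangle$.

For an error depending only on the station and on the satellite's position, $\langle g_Ib\rangle=\langle g_0b\rangle$. Supplementary satellites have the same distribution of positions and opposite $g_0$. Hence

$$
\varepsilon_I^{\rm A}+\varepsilon_I^{\rm B}=\frac{2}{a^2q}\left\langle g_0^{\rm A}\,(b_{\rm A}-b_{\rm B})\right\rangle . \tag{28}
$$

Errors common to the two satellites cancel, but their difference does not. Equations (2), (27) and (28) give

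$$
|\varepsilon_\lambda|\le\frac KL\,\frac{\sqrt{c_I(1-c_I)}}{a\sqrt q}\,\operatorname{rms}(b_{\rm A}-b_{\rm B})
\simeq0.60\%\ \frac{\operatorname{rms}(b_{\rm A}-b_{\rm B})}{1\ \text{mm}} . \tag{29}
$$

The bound is attained when $b_{\rm A}-b_{\rm B}\propto g_0$, and it does not decrease with $N$.

Simple errors reach a sizeable part of it. Take a differential range bias $b_0(3\sin^2\psi-1)/2$. Let $\gamma$ and $\alpha$ be the angular distance and the azimuth of the station from the sub-satellite point. Then $\sin\psi=\sin\phi\cos\gamma+\cos\phi\sin\gamma\cos\alpha$ and $\nu_N=-R\sin\gamma\cos\alpha/\rho$. Averaging over $\alpha$ and $u$ gives

$$
\left|\varepsilon_I^{\rm A}+\varepsilon_I^{\rm B}\right|=\frac{3|b_0|\,c_I\sin I}{2aq}\left\langle\frac{R\sin^2\gamma\cos\gamma}{\rho}\right\rangle . \tag{30}
$$

The last average is about 0.157. For $b_0=1$ mm, the result is 0.016 mas, or 0.16% of the LT signal.

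### 4.3. The accuracy of the protected estimator

For the uniform network the four densities coincide, so $H=4f_{d,s}$. North–south symmetry gives $\zeta=0$. Hence $\mathcal F$ is the mean square of the part of $g_I$ with pattern $ds$:

$$
\mathcal F=\langle g_I^2\rangle-\langle g_0^2\rangle=\langle g_I^2\rangle\,\frac{1-c_I}{1+c_I}. \tag{31}
$$

For LAGEOS and LARES 2, rejecting the whole infinite-dimensional space $\mathcal B$ leaves 49% of the information. The standard deviation grows by a factor of only 1.42.

Insert Equations (19) and (31) in Equation (2), with independent noise for the two satellites. Since $\sin I\sqrt{(1+c_I)/(1-c_I)}=1+c_I$, the contribution of the inclinations to the error in $\lambda$ is

$$
\boxed{\ \sigma_\lambda=\frac KL\,\frac{(1+c_I)\,\sigma}{a\sqrt{qN}}\simeq5.4\times10^{-4}\left(\frac{\sigma}{1\ \text{cm}}\right)\left(\frac{10^5}{N}\right)^{1/2}.\ } \tag{32}
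$$

Here $N$ counts statistically independent ranges per satellite. For the values shown, $\sigma_I\simeq0.004$ mas. With $\sigma=1$ cm, the contribution falls below 0.2% at $N\simeq7.2\times10^3$.

For $N=10^5$, the orbit-only fit has a noise of $3.8\times10^{-4}$, to which the bias of Equation (29) must be added in quadrature. Its worst-case error exceeds Equation (32) as soon as the differential errors may exceed about 0.06 mm. Table 3 collects the results.

**Table 3.** Contributions to the relative error of the LT test. The first three rows use the same input uncertainties in both columns.

| Source | Ref. [7] | This work |
|---|---|---|
| $G$ | 1.3 | $2.2\times10^{-5}$ |
| $J$ | 0.059 | $10^{-6}$ |
| Static $J_2$, at first order | 0.014 | 0 |
| $\mu$ and $a$ | 1.1 | $\simeq10^{-5}$ (Section 2.2) |
| $I$ | 1.1 | No bias from $\mathcal B$; noise $5.4\times10^{-4}$ (Equation 32) |

### 4.4. The polar configuration

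For $c_I=0$, the function $g_0$ vanishes. The bound of Equation (29) is then zero, and $W_*$ coincides with the weight of the orbit-only fit. Polar orbits observed by a uniform network are therefore protected automatically. This is a real advantage of POLARES. By contrast, the existing pair has $\sqrt{c_I(1-c_I)}=0.47$, close to the worst possible value of $1/2$.

Once the protected estimator is used, the comparison reduces to the factor $1+c_I$ in Equation (32). At a given radius the polar pair is the best supplementary pair, but it improves on LAGEOS–LARES 2 by only a factor of 1.34. The factor of about 600 between the nominal values of $\mathcal R^{J_2}$ found in [7] does not carry over to these errors.

## 5. Some comments on the errors which are not covered

Equation (32) is one entry of the error budget. The term $\varepsilon_\Theta$ in Equation (8) has not been evaluated. It contains tides, time-variable gravity, higher zonal harmonics, non-gravitational forces, and errors in the measured node drift and in the Earth's rotation. The present results therefore neither confirm nor refute the total uncertainty reported in [9]. Nor do they show that this measurement suffers from the bias of Equation (29), since that depends on which station parameters were estimated.

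Errors with pattern $ds$ are not rejected. They can arise from instrumental effects even in $\dot\rho$, or from mismodelled short-period perturbations. For the uniform network, the protected estimator responds to them $\langle g_I^2\rangle/\mathcal F\simeq2.0$ times more strongly than the orbit-only fit. They must be modelled or bounded separately.

One family of them does cancel in the pair. Reversing the motion of A at a given point produces an orbit with the inclination of B and the opposite $d$. An error which is common to both satellites and unchanged by this reversal obeys $b_{\rm B}(z,d,s)=b_{\rm A}(z,-d,s)$. Then $D[b_{\rm B}]=-D[b_{\rm A}]$. By Equation (21), it drops out of the sum of the inclinations if the same $v$ is used for both satellites.

Finally, the numbers in Section 4 refer to an idealized network. The results of Section 3 do not require uniformity. For the real network, the variance must be obtained from Equation (17), or from Equation (24) with the actual observations. That evaluation has not been carried out here.

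## 6. Summary and conclusions

The precession of the Earth's axis and the uncertainties in $G$, $J$, $\mu$ and the static $J_2$ do not produce the large errors attributed to them in [7]. The inclinations do require care: in an orbit-only fit, differential tracking errors of 1 mm can shift the LT parameter by 0.6%.

The inclination, however, leaves a signature in the ranges which changes sign both between northbound and southbound passes and between east and west. Errors in station coordinates, range biases, static refraction errors and clock offsets have no such signature. They can all be removed at once, for each satellite separately, and Equation (18) does so with the least possible variance.

For a uniform network the price is a factor of 1.42 in the standard deviation. The inclinations then contribute about 0.05% with $10^5$ independent centimetre-level ranges per satellite, and this contribution keeps decreasing as $N^{-1/2}$. The protection that polar orbits would offer against these errors is thus available with the satellites already in orbit.

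## Data availability

This work is analytical, and uses neither tracking data nor simulations.
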